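\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{On the skein module of a Seifert fibered space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the dimension of the Kauffman bracket skein module of every closed oriented Seifert fibered $3$-manifold, over $\BQ(A)$ and at every complex number $A\neq 0$ that is not a root of unity. We do the same for the Sol manifolds that are not torus bundles.
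\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\kk$ be a field of characteristic zero, and suppose that $A\in\kk^*$ is not a root of unity. The main example is $\kk=\BQ(A)$. Following Przytycki \cite{P1} and Turaev \cite{T}, one attaches to a compact oriented $3$-manifold $M$ its Kauffman bracket skein module $K(M)$. This is the $\kk$-vector space spanned by the isotopy classes of framed links in $M$, the empty link $\emptyset$ included, subject to
\[ L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(A^2+A^{-2})\,L .\]
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$, and $\bigcirc$ is a trivial framed circle.

For closed $M$ the space $K(M)$ is now known to be finite dimensional \cite{GJS,BD,JR,B}, but its dimension has been found only for special families. The early examples are the lens spaces and $S^1\times S^2$ (Hoste and Przytycki \cite{HP1,HP2}), the quaternionic manifold (Gilmer and Harris \cite{GH}), some prism manifolds (Mroczkowski \cite{Mr}) and the $3$-torus (Carrega \cite{C}, Gilmer \cite{G}). Gilmer and Masbaum \cite{GM} proved that
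\[\dim K(\Sigma_g\times S^1)\ge 2^{2g+1}+2g-1 .\]
Detcherry and Wolff \cite{DW} showed that equality holds, and suggested other circle bundles as a next case. Kinnear \cite{Ki} treated all torus bundles over the circle. Detcherry, Kalfagianni and Sikora \cite{DKS} treated the Seifert manifolds over $S^2$ with at most three exceptional fibers and non-zero Euler number, provided that $H_1(M)$ is $2$-torsion or that one multiplicity is prime to the other two. Generating sets and presentations for some further Seifert manifolds are given in \cite{AF,LSW}.

In this paper we treat all Seifert manifolds. Let $\Sigma$ be a closed connected surface, orientable or not, and put $r=2-\chi(\Sigma)$. Remove $n\ge1$ disks from $\Sigma$, take the circle bundle with oriented total space over the remaining surface, and choose a section. Let $c_1,\dots,c_n$ be the boundary curves of the section and let $h$ be the fiber. Attach solid tori so that the curves $\alpha_ic_i+\beta_ih$ bound disks, where $\alpha_i\ge1$ and $\gcd(\alpha_i,\beta_i)=1$. Every closed oriented Seifert manifold $M$ arises in this way. Set
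\[ \alpha=\prod_i\alpha_i,\qquad e=\sum_i\frac{\beta_i}{\alpha_i},\qquad
\eta=\begin{cases}1&\text{if all $\alpha_i$ are odd and $\sum\beta_i$ is even,}\\ 0&\text{otherwise.}\end{cases}\]

We need one more integer $\kappa$, which is zero if $e\ne0$. If $e=0$, then $\gamma=(\beta_i/\alpha_i)_i$ defines an element of the finite group
\[ G=\Big\{u\in\prod_i\big(\tfrac1{\alpha_i}\BZ/\BZ\big)\ \Big|\ \sum_iu_i=0\Big\}.\]
Write $u\sim u'$ if $u'$ is obtained from $u$ by changing the signs of a set of coordinates whose sum is zero. Then $\kappa$ is the dimension of the space of functions $f:G\to\BQ$ such that, for all $u$,
\begin{equation}\label{kappa}
f(\gamma-u)=-f(u),\qquad f(-u)=(-1)^{r+1}f(u),\qquad \sum_{u'\sim u}f(u')=0 .
\end{equation}
When $r$ is even, for instance when $\Sigma$ is orientable, the third condition follows from the second. In that case $\kappa$ is half the number of elements of $G/\langle\gamma\rangle$ of order greater than two.

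\begin{thm}\label{main}
For every closed oriented Seifert manifold $M$,
\begin{align*}
\dim K(M)={}&\Big(2^r-\frac12\Big)(\alpha+\eta)+\frac\alpha2\Big(|e|+2r-4+\sum_i\Big(1-\frac1{\alpha_i}\Big)\Big)\\
&+\prod_i\Big(\Big\lfloor\frac{\alpha_i}2\Big\rfloor+1\Big)+\prod_i\Big\lceil\frac{\alpha_i}2\Big\rceil+\kappa .
\end{align*}
\end{thm}

In particular the dimension does not depend on $A$, as is expected for all closed manifolds (see \cite{B}). Taking $n=1$ and $\alpha_1=1$ gives the following. The case $r=2g$, $e=0$ with $\Sigma$ orientable is the result of \cite{GM,DW}.

\begin{cor}\label{bundles}
For a circle bundle over $\Sigma$ with oriented total space $M$ and Euler number $e$,
\[\dim K(M)=\begin{cases}2^{r+1}+r-1+|e|/2&\text{if $e$ is even,}\\ 2^r+r+(|e|-1)/2&\text{if $e$ is odd.}\end{cases}\]
\end{cor}

A closed oriented geometric $3$-manifold that is neither hyperbolic nor Seifert is a Sol manifold. It is then a torus bundle or a union of two twisted $I$-bundles over the Klein bottle \cite{Sc}. Each such $I$-bundle is a circle bundle over the M\"obius band. So its boundary carries two slopes, the fiber and the boundary of a section, which we call $h,c$ for one piece and $h',c'$ for the other.

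\begin{thm}\label{sol}
If $M$ is a union of two twisted $I$-bundles over the Klein bottle and is not a Seifert manifold, then
\[\dim K(M)=8|h\cdot h'|+2|c\cdot h'|+2|h\cdot c'|+\Big\lfloor\frac{|c\cdot c'|}2\Big\rfloor+
\begin{cases}5&\text{if $c\cdot c'$ is even,}\\1&\text{if $c\cdot c'$ is odd.}\end{cases}\]
\end{thm}

Together with \cite{Ki}, these theorems give the dimension over $\BQ(A)$ for all closed oriented manifolds with one of the seven non-hyperbolic geometries.

\section{Skein modules and the quantum torus}\label{s2}

Our main tool is a description of gluing along tori in terms of $q$-difference modules. We may assume that $\kk$ is algebraically closed. Put $v=-A$ and $q=v^2$. Extend the integral powers of $v$ to a homomorphism $a\mapsto v^a$ from $\BQ$ to $\kk^*$. This homomorphism is injective.

Let $\TT$ be the algebra generated by $x^{\pm1},y^{\pm1}$ with $yx=qxy$. Let $\HH$ be obtained from $\TT$ by adjoining an involution $s$ with $sxs=x^{-1}$ and $sys=y^{-1}$. The monomials $X^{(k,l)}=v^{kl}x^ly^k$ satisfy $X^\mu X^{\mu'}=v^{\det(\mu,\mu')}X^{\mu+\mu'}$, so $\SL_2(\BZ)$ acts on $\HH$. Set
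\[\OO=\kk[x^{\pm1}],\qquad t=x-x^{-1},\qquad \sigma=ys,\qquad \Gamma=\langle y,s\rangle=\langle s\rangle*\langle\sigma\rangle .\]
Then $\HH=\OO\rtimes\Gamma$. Let $\RR$ be the ring obtained from $\OO$ by inverting all $x\pm q^m$, $m\in\BZ$.

A \emph{module} will mean a left $\HH$-module, and the words torsion and support refer to the action of $\OO$. We write $N\otimes N'$ for the tensor product over $\OO$ with the diagonal action of $\Gamma$. An element of $N$ is \emph{even} or \emph{odd} if $s$ acts on it by $1$ or $-1$, and $N^\pm$ are the two eigenspaces. For $\ep=\pm1$, let $N_\ep$ be the localization of $N$ at $x=\ep$. Let $V_\ep(N)=N/(x-\ep)N$, with eigenspaces $V^\pm_\ep(N)$. Thus $N/tN=V_1(N)\oplus V_{-1}(N)$.

Since $\Gamma$ is a free product of two groups of order two, its homology $H_*(N)=H_*(\Gamma;N)$ is that of the complex
\begin{equation}\label{cx}
N^{s=-1}\oplus N^{\sigma=-1}\longrightarrow N,\qquad (f,g)\mapsto f-g .
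\end{equation}
We put $\chi(N)=\dim H_0(N)-\dim H_1(N)$ and
\[\langle N,N'\rangle=H_0(N\otimes N')=N^\tau\otimes_\HH N'.\]
Here $N^\tau$ is $N$, made into a right module by the anti-automorphism $\tau$ that fixes $x$ and inverts the elements of $\Gamma$. Note that $\tau(X^{(k,l)})=X^{(-k,l)}$.

Let $T$ be a torus with a positively oriented basis $(c,h)$ of $H_1(T)$. By Frohman and Gelca \cite{FG}, the skein algebra $K(T\times I)$ is isomorphic to the invariant subalgebra $\TT^s$. The isomorphism sends a simple closed curve of class $kc+lh$ to $-(X^{(k,l)}+X^{-(k,l)})$. (The version in \cite{FG} has $A$ in place of $v$ and no sign. Ours is obtained by multiplying their basis element $(k,l)$ by $(-1)^{k+l+kl}$.) The orientation convention will not matter, because Theorem~\ref{main} is unchanged when all $\beta_i$ change sign.

Let $\pi=(1-s)/2$, so that $\TT^s\cong\pi\HH\pi$. In $\HH/\HH\pi\HH$ we have $s=1$, hence $x^2=1$, hence $q^2=1$. So this quotient is zero, and $N\mapsto N^-$ is an equivalence from modules to $\TT^s$-modules. If $Y$ is a $3$-manifold with boundary $T$, we write $\wK(Y)$ for the module whose odd part is $K(Y)$.

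The next result is due to Gunningham, Jordan and Vazirani \cite{GJV}. We include a short proof in \S\ref{s4}, valid for all our $A$.

\begin{thm}\label{glue}
Let $Y'$ be obtained from a possibly disconnected manifold $Y$ by identifying two boundary tori, with image $T$. The subspace of $K(Y')$ spanned by the links that meet $T$ an even number of times is the quotient of $K(Y)$ that equates the two actions of $K(T\times I)$.
\end{thm}

For a separating torus this subspace is everything. So if $Y_1$ and $Y_2$ are glued along their torus boundaries by $(c,h)\mapsto(-c,h)$, then
\begin{equation}\label{pair}
K(Y_1\cup Y_2)=\langle\wK(Y_1),\wK(Y_2)\rangle .
\end{equation}

\begin{lem}\label{solid}
The solid torus with meridian $\mu$ has the module $\HH/\HH(X^\mu-1,s-1)$. If $\mu=ac-bh$ with $a\geq 1$, and $\theta=b/a$, this is the module $S_\theta$ with basis $z^u$, $u\in\frac1a\BZ$, and
\[ xz^u=z^{u+1},\qquad yz^u=v^{2u+\theta}z^{u+\theta},\qquad sz^u=z^{-u}.\]
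\end{lem}

\begin{proof}
Let $\lambda$ be a longitude. For $m\ge1$ let $b_m$ be $(-1)^{m-1}$ times the core, framed by $\lambda$ and colored with the Jones--Wenzl idempotent on $m-1$ strands. Put $b_0=0$. The $b_m$ with $m\geq1$ form a basis of the skein module, and \cite{Li}
\[\mu b_m=-(q^m+q^{-m})b_m,\qquad \lambda b_m=-(b_{m+1}+b_{m-1}).\]
The basis $(X^{m\lambda}-X^{-m\lambda})\cdot1$ of the odd part of our module obeys the same formulas. Since $A^4\ne1$, the curves $\mu$ and $\lambda$ generate the skein algebra. This proves the first claim. For the second, $z^0$ is even and is fixed by $X^\mu$, and the $X^{m\lambda}z^0$, $m\in\BZ$, form a basis of $S_\theta$.
\end{proof}

Now let $P$ be a pair of pants. On each boundary torus of $P\times S^1$ we take $c$ to be the boundary curve of $P$ and $h$ the fiber. For modules $N,N'$, define $N\star N'$ by
\[(N\star N')^-=K(P\times S^1)\otimes_{\TT^s\otimes_\kk\TT^s}(N^-\otimes_\kk N'^-).\]
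The first two boundary tori act on the right through $\tau$, and the third gives the module structure. This product is right exact in each variable. By Theorem~\ref{glue}, gluing $Y$ and $Y'$ to $P\times S^1$ produces a manifold whose module is $\wK(Y)\star\wK(Y')$. Iterated products are bracketed from the left.

For odd $f\in N$ and $f'\in N'$, let $f\star f'$ be the class of $\emptyset\otimes f\otimes f'$. The following theorem, proved in \S\ref{s5}, says that $\star$ differs from $\otimes$ by simple poles.

\begin{thm}\label{star}
There are natural module maps
\[N\otimes N'\overset{i}{\longrightarrow}N\star N'\overset{j}{\longrightarrow}\RR\otimes N\otimes N'\]
whose composite is the obvious map, and $j(f\star f')=t^{-1}f\otimes f'$. Write $gg'=i(g\otimes g')$. The following statements hold, also with $N$ and $N'$ interchanged.
\begin{enumerate}
\item[(a)] If $N^-=tN^+$, then $i$ is onto. If $t$ acts bijectively on $N$, then $i$ is bijective.
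\item[(b)] Let $f'$ be odd. If $f$ is odd, then $ff'\in t(N\star N')$. If $g$ is even and $tg=0$, then $gf'=0$.
\item[(c)] If $N$ and $N'$ are torsion free, then $j$ is injective. Its image is generated by $N\otimes N'$ and the elements $t^{-1}f\otimes f'$ with $f,f'$ odd.
\item[(d)] The map $i$ induces an isomorphism $V^+_\ep(N)\otimes_\kk V^+_\ep(N')\to V^+_\ep(N\star N')$.
\end{enumerate}
\end{thm}

Part (c) has a local form. Suppose that $N,N'$ are torsion free and that $N_\ep$, $N'_\ep$ have $\OO_\ep$-bases $\{f\}$, $\{f'\}$ consisting of even and odd elements. A translate $y^m(t^{-1}f\otimes f')$ with $m\ne0$ has no pole at $\ep$. Hence $(N\star N')_\ep$ has the basis
\begin{equation}\label{local}
t^{-1}f\otimes f'\quad(\text{$f$ and $f'$ both odd}),\qquad f\otimes f'\quad(\text{otherwise}).
\end{equation}
Such a basis element is even exactly when $f$ and $f'$ are both even.

\section{Proof of Theorem \ref{main}}\label{s3}

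In this section we deduce Theorem~\ref{main} from the results above and from Proposition~\ref{surf}, which is proved in \S\ref{s6}.

Let $F$ be $\Sigma$ minus a disk, and let $Y_F$ be the circle bundle over $F$ with oriented total space. The slope $c$ of the boundary of a section does not depend on the section. Our manifold is the union of $Y_F$ and a manifold fibered over a disk that contains the $n$ solid tori. By \eqref{pair} and Lemma~\ref{solid},
\[K(M)=\langle\wK(Y_F),Q\rangle,\qquad Q=S_{\beta_1/\alpha_1}\star\dots\star S_{\beta_n/\alpha_n}.\]

To describe $\wK(Y_F)$ we use three modules:
\[\Delta=\HH/\HH(t,\,s-1),\qquad D=\HH/\HH(x^2-q^{-1},\,\sigma-1),\qquad B=\HH/\HH(y+1,\,s+1).\]
Each of $\Delta$ and $D$ is a sum of two simple modules with one-dimensional $x$-eigenspaces. Their supports are $\pm q^\BZ$ and $\pm vq^\BZ$ respectively. The module $B$ is simple, and is free of rank one over $\OO$. We write $N(r)=B^{\otimes r}\otimes N$. This is $N$ with the actions of $s$ and $y$ multiplied by $(-1)^r$ and that of $\sigma$ unchanged. Let $B_r\supset B^{\otimes r}$ be the $\star$-product of $r$ copies of $B$.

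Projecting links to $F$ grades $\wK(Y_F)$ by $H_1(F;\BZ/2)\cong(\BZ/2)^r$. Let $C_r$ be the summand of degree zero.

\begin{prop}\label{surf}
Let $r\ge1$. Every summand of $\wK(Y_F)$ of non-zero degree is isomorphic to $D$, and there is an exact sequence
\[0\to\Delta\to C_r\to B_r\to0 .\]
Let $d_r$ be the image of the generator of $\Delta$. The generator of $B^{\otimes r}\subset B_r$ has a lift $o_r\in C_r$ with
\[so_r=(-1)^ro_r,\qquad \sigma(o_r+d_r)=o_r+d_r.\]
\end{prop}

For $r=0$ the manifold $Y_F$ is a solid torus, and $C_0=\OO$. We put $B_0=\OO$. In all cases,
\begin{equation}\label{split}
\dim K(M)=\chi(C_r\otimes Q)+\dim H_1(C_r\otimes Q)+(2^r-1)\dim H_0(D\otimes Q).
\end{equation}

By Theorem~\ref{star}(c), $Q$ is torsion free and contains $E=\bigotimes_iS_{\beta_i/\alpha_i}$, and $Q/E$ is supported on $\pm q^\BZ$. The module $E$ has a basis $z^u$ indexed by the group
\[L=\Big(\prod_i\tfrac1{\alpha_i}\BZ\Big)\Big/\{\text{integer vectors with sum zero}\}.\]
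Put $\ell(u)=\sum u_i$. Write $h$ and $\gamma$ for the classes in $L$ of $(1,0,\dots,0)$ and $(\beta_i/\alpha_i)_i$. Then
\[xz^u=z^{u+h},\quad yz^u=v^{2\ell(u)+e}z^{u+\gamma},\quad sz^u=z^{-u},\quad \sigma z^u=v^{e-2\ell(u)}z^{\gamma-u}.\]
The group $L/\langle h\rangle$ has order $\alpha$. The torsion subgroup of $L$ is $\ker\ell$, which we identify with $G$.

Let $\nu$ be the number of solutions of $2u=0$ in $L$. If $k$ of the $\alpha_i$ are even, then $\nu=2^{k-1}$ for $k\ge1$, and $\nu=1$ for $k=0$. The equation $2u=\gamma$ has exactly $\eta$ solutions. Indeed, if some $\alpha_i$ is even, then $\beta_i$ is odd and there is no solution. If all $\alpha_i$ are odd, then $L$ has no $2$-torsion, and $L/2L=\BZ/2$ is generated by $h$, with $\gamma\equiv(\sum\beta_i)h$.

\begin{lem}\label{LE}
We have $\chi(E(r))=\frac12\big(\alpha|e|+(-1)^r\nu+\eta\big)$. If $e\ne0$, then $H_1(E(r))=0$. If $e=0$, then $H_1(E(r))$ consists of the sums $\sum_{u\in G}f(u)z^u$ where $f:G\to\kk$ satisfies the first two conditions of \eqref{kappa}.
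\end{lem}

\begin{proof}
Note that $H_1$ consists of $y$-invariant elements, and that $H_0$ is the even part of the space of $y$-coinvariants.

Suppose $e\ne0$. Then $y$ permutes the lines $\kk z^u$ freely, with $|L/\langle\gamma\rangle|=\alpha|e|$ orbits. So $H_1=0$, and the coinvariants have dimension $\alpha|e|$. An orbit preserved by $u\mapsto-u$ contains exactly one $u$ with $2u\in\{0,\gamma\}$. In $E(r)$ we have $sz^u=(-1)^rz^u$ if $2u=0$, and $\sigma z^u=z^u$ if $2u=\gamma$. As $s$ and $\sigma$ agree on coinvariants, the trace of $s$ there is $(-1)^r\nu+\eta$.

Suppose $e=0$, and let $m$ be the order of $\gamma$. Then $y^{2m}z^u=q^{2m\ell(u)}z^u$, so the span of the $z^u$ with $u\notin G$ has no homology. On the finite dimensional span of the remaining $z^u$, the Euler characteristic of \eqref{cx} is half the sum of the traces of $s$ and $\sigma$. These traces are $(-1)^r\nu$ and $\eta$. The description of $H_1$ is read off from \eqref{cx}.
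\end{proof}

A torsion module $W$ supported on $\pm q^\BZ$ is induced from the representation $W_1\oplus W_{-1}$ of $\langle s\rangle$. By Shapiro's lemma,
\begin{equation}\label{shap}
H_1(W)=0,\qquad H_0(W)=W_1^+\oplus W_{-1}^+ .
\end{equation}
The same holds for modules supported on $\pm vq^\BZ$, with $\sigma$ and the points $\pm v^{-1}$ in place of $s$ and $\pm1$.

\begin{lem}\label{Lchi}
We have
\[\chi(C_r\otimes Q)=\frac\eta2+\frac\alpha2\Big(|e|+2r-3+\sum_i\Big(1-\frac1{\alpha_i}\Big)\Big)+\prod_i\Big(\Big\lfloor\frac{\alpha_i}2\Big\rfloor+1\Big)+\prod_i\Big\lceil\frac{\alpha_i}2\Big\rceil .\]
\end{lem}

\begin{proof}
The space $V_\ep(S_{\beta_i/\alpha_i})$ has dimension $\alpha_i$. The trace of $s$ on it is $1$ if $\alpha_i$ is odd and $1+\ep$ if $\alpha_i$ is even. So the dimensions $a_i(\ep)$ and $b_i(\ep)$ of its even and odd parts satisfy
\[a_i(1)=\lfloor\alpha_i/2\rfloor+1,\qquad a_i(-1)=\lceil\alpha_i/2\rceil,\qquad b_i(1)+b_i(-1)=\alpha_i-1 .\]
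Lift a basis of eigenvectors to a basis of $(S_{\beta_i/\alpha_i})_\ep$ made of even and odd elements. This gives a basis of $E_\ep$ by products $f=f_1\otimes\dots\otimes f_n$. Let $p_m(\ep)$ be the number of these with exactly $m$ odd factors, that is, the coefficient of $\zeta^m$ in $\prod_i(a_i(\ep)+b_i(\ep)\zeta)$. Summing over $m$ and $\ep$,
\begin{equation}\label{sums}
\sum p_m(\ep)=2\alpha,\qquad \sum m\,p_m(\ep)=\alpha\sum_i\Big(1-\frac1{\alpha_i}\Big),\qquad \sum(-1)^mp_m(\ep)=2\nu .
\end{equation}

By \eqref{local}, $Q_\ep$ has a basis consisting of the even elements $f$ with $m=0$ and the odd elements $t^{1-m}f$ with $m\ge1$. For $r\ge1$, likewise, $(B_r)_\ep$ is generated by the odd element $t^{1-r}$.

Let $r\ge1$ and $W=(B_r\otimes Q)/E(r)$. Each $f$ contributes a cyclic summand to $W_\ep$. If $m\ge1$, this summand has length $r+m-2$ and an even generator. If $m=0$, it has length $r-1$ and an odd generator. In both cases its even part has dimension $\lfloor(r+m-1)/2\rfloor$. Since $Q$ is flat over $\OO$, the sequence
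\begin{equation}\label{ses}
0\to\Delta\otimes Q\to C_r\otimes Q\to B_r\otimes Q\to0
\end{equation}
is exact. By \eqref{shap}, $H_0(\Delta\otimes Q)=\bigoplus_\ep V_\ep^+(Q)$, which has dimension $p_0(1)+p_0(-1)$. Therefore
\begin{equation}\label{chi}
\chi(C_r\otimes Q)=\chi(E(r))+\sum_{m,\ep}p_m(\ep)\Big\lfloor\frac{r+m-1}2\Big\rfloor+p_0(1)+p_0(-1).
\end{equation}
This formula also holds for $r=0$. There, an element $f$ with $m\ge1$ contributes to $(Q/E)_\ep$ a summand of length $m-1$ with an odd generator. An element with $m=0$ contributes nothing, and its contribution to \eqref{chi} is $-1+1$.

Finally, $\lfloor(r+m-1)/2\rfloor=\frac14(2r+2m-3-(-1)^{r+m})$. Substitute this, \eqref{sums} and Lemma~\ref{LE} into \eqref{chi}. The terms involving $\nu$ cancel, and the lemma follows.
\end{proof}

\begin{lem}\label{LH1}
We have $\dim H_1(C_r\otimes Q)=\kappa$.
\end{lem}

\begin{proof}
By \eqref{shap}, $H_1(B_r\otimes Q)=H_1(E(r))$. With Lemma~\ref{LE}, this settles the case $r=0$, where the third condition of \eqref{kappa} is redundant. It also settles the case $e\ne0$.

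Let $r\ge1$ and $e=0$. Then $H_1(C_r\otimes Q)$ is the kernel of the connecting homomorphism of \eqref{ses}. Take $w=\sum_G f(u)z^u$ in $H_1(E(r))$. As an element of $E$, it satisfies $\sigma w=-w$ and $sw=-(-1)^rw$. The lift $(o_r+d_r)\otimes w$ is negated by $\sigma$, and the lift $o_r\otimes w$ is negated by $s$. So, up to sign, the connecting homomorphism sends $w$ to the class of $d_r\otimes w$. This is the image of $w$ in
\[\bigoplus_\ep V^+_\ep(Q)=\bigoplus_\ep\bigotimes_iV^+_\ep(S_{\beta_i/\alpha_i}).\]

The space $E/tE$ has a basis indexed by $L/\langle2h\rangle$, on which $\{\pm1\}^n$ acts by changing the signs of coordinates. The displayed space is the space of coinvariants for this action. The group $G$ embeds in $L/\langle2h\rangle$. Changing the signs of the coordinates in a set $J$ changes $\ell(u)$ by $-2\sum_{i\in J}u_i$. So it takes $u\in G$ to an element of $G$ exactly when $\sum_{i\in J}u_i$ is an integer. Thus the orbits meet $G$ in the classes of $\sim$, and the image of $w$ vanishes exactly when the third condition of \eqref{kappa} holds. These linear conditions have integer coefficients, so their solution space over $\kk$ has dimension $\kappa$.
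\end{proof}

\begin{lem}\label{LD}
We have $\dim H_0(D\otimes Q)=\alpha+\eta$.
\end{lem}

\begin{proof}
Since $D$ is an $\RR$-module, $D\otimes Q=D\otimes E$. Its $H_0$ is the space of $\sigma$-invariants in $E/(x^2-q^{-1})E$. The vectors $v^{\ell(u)}z^u$ give a basis of this quotient indexed by $L/\langle2h\rangle$, and $\sigma$ permutes them by $u\mapsto\gamma-u$. There are $2\alpha$ basis vectors. None is fixed if $\eta=0$, since then $\gamma\notin2L$. If $\eta=1$, then $\alpha$ is odd and exactly two are fixed.
\end{proof}

Substituting Lemmas~\ref{Lchi}, \ref{LH1} and \ref{LD} into \eqref{split} gives Theorem~\ref{main}. \qed

\section{Proof of Theorem \ref{glue}}\label{s4}

The skein category of $T$ has as objects the finite sets $Z$ of framed points, and as morphisms the skein classes of tangles in $T\times I$. Walker's gluing formula (\cite{W}; see also \cite{GJS}) presents $K(Y')$ as the direct sum of the relative skein modules $K(Y;Z,Z)$, modulo the relations that slide a morphism from one copy of $T$ to the other. These relations preserve the parity of $|Z|$.

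We claim that, for $m=|Z|\ge2$, the identity of $Z$ is a linear combination of morphisms that factor through smaller sets. Grant this. For even $m$, induction gives $1_Z=\sum g_if_i$ with $f_i:Z\to\emptyset$ and $g_i:\emptyset\to Z$. The map $\xi\mapsto\sum f_i\xi g_i$ from $K(Y;Z,Z)$ to $K(Y)$ then induces an inverse to the obvious map, and the theorem follows.

To prove the claim, let $\mathcal E$ be the endomorphism algebra of $Z$ modulo the morphisms that factor through smaller sets. In $\mathcal E$, a half twist of two points equals $A^{\pm1}$. Put $Z$ on an essential simple closed curve $\lambda$, and let $\rho$ be the braid that advances each point to the next one along $\lambda$. Consider the two push-offs of $\lambda$, together with the vertical strands $Z\times I$. Projected to $\lambda\times I$, each push-off makes $m$ crossings, and all smoothings but two contain a cap. So in $\mathcal E$ the two push-offs equal
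\[A^m\rho+A^{-m}\rho^{-1}\qquad\text{and}\qquad A^{-m}\rho+A^m\rho^{-1}.\]
They are isotopic in $T\setminus\lambda$, and $A^{2m}\ne1$. Hence $\rho^2=1$.

Let $U$ be the braid that takes the first point once around a push-off of $\lambda$. It is a product of $\rho^{\pm1}$ and half twists, so $U^2$ is a scalar in $\mathcal E$. Let $U'$ take the second point around a curve dual to $\lambda$. The two paths cross once, so the commutator of $U$ and $U'$ is conjugate to a full twist of two points. Therefore $UU'=A^{\pm2}U'U$, and $U^2U'=A^{\pm4}U'U^2$. As $U^2$ is central and $A^4\ne1$, we get $\mathcal E=0$. \qed

\section{The pair of pants and the proof of Theorem \ref{star}}\label{s5}

We view $K(P\times S^1)$ as a right module over $(\TT^s)^{\otimes3}$, the tensor cube over $\kk$. Two other right modules over this algebra are
\[\GG_\OO=H_0(\HH\pi\otimes\HH\pi\otimes\HH\pi),\qquad \GG_\RR=H_0(\RR\otimes\HH\pi\otimes\HH\pi\otimes\HH\pi).\]
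The triple tensor product has the $\OO$-basis $\xi_a=y^{a_1}\pi\otimes y^{a_2}\pi\otimes y^{a_3}\pi$, $a\in\BZ^3$. With $\mathbf1=(1,1,1)$,
\[y(f(x)\xi_a)=f(qx)\xi_{a+\mathbf1},\qquad s(f(x)\xi_a)=-f(x^{-1})\xi_{-a}.\]
So the $y$-coinvariants have one coordinate, in $\OO$ or $\RR$, for each line $a+\BZ\mathbf1$. To read it off, we choose a point $a$ on the line and use $f(x)\xi_{a+k\mathbf1}\equiv f(q^{-k}x)\xi_a$. We call the result the \emph{coefficient of} $\xi_a$. We identify $\GG_\OO\subset\GG_\RR$ with the even parts of these coinvariants, and put $\omega=t^{-1}\xi_0\in\GG_\RR$.

\begin{prop}\label{pants}
The empty link generates $K(P\times S^1)$. There is an injective homomorphism $K(P\times S^1)\to\GG_\RR$ sending $\emptyset$ to $\omega$, and its image contains $\GG_\OO$.
\end{prop}

The relations in Step 1 below come from the arrow diagrams of Mroczkowski and Dabkowski \cite{MD}, who found a basis of $K(P\times S^1)$. They are also used in \cite{DKS}. Step 2 evaluates colored fibers, in the spirit of \cite{GM}, but without specializing $A$ to roots of unity.

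\begin{proof}
\emph{Step 1: a spanning set.} After resolving crossings, we need only consider links whose projection to $P$ is embedded. Every simple closed curve in $P$ is trivial or parallel to the boundary, so such a link can be isotoped into a collar of the boundary. Hence $\emptyset$ generates.

Put $\Theta_{k,l}=x^ly^k+x^{-l}y^{-k}$. For $\bk\in\BZ_{\geq0}^3$ and $\bl\in\BZ^3$, let $\Theta_{\bk,\bl}=\bigotimes_i\Theta_{k_i,l_i}$ and $[\bk,\bl]=\emptyset\,\Theta_{\bk,\bl}$. These elements span. We call $|\bk|=k_1+k_2+k_3$ the degree. There are two kinds of relation among them.

First, the three copies of $x+x^{-1}$ have the same effect on $\emptyset$, because all fibers are isotopic. Now $\Theta_{0,l}$ is a polynomial in $x+x^{-1}$, and $(x+x^{-1})\Theta_{k,l}=\Theta_{k,l+1}+\Theta_{k,l-1}$. So if $k_i=0$, we can reduce to $l_i=0$ by changing any one other entry of $\bl$, without changing $\bk$.

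Second, take a figure eight in $P$ whose lobes surround the first two boundary circles. When we run along it, one lobe follows the boundary orientation and the other opposes it. Lift it to a knot in $P\times\mathbb R/\BZ$ whose height increases by $l_1+\theta$ along the first lobe and by $-l_2-\theta$ along the second. For $0<\theta<1$ these knots are isotopic. For $\theta$ near $0$ or $1$, we can apply the skein relation at the double point. One smoothing gives a curve on the third boundary torus that projects homeomorphically to its boundary circle. The other gives two curves on the first two tori. Their slopes are $(1,l_1),(1,l_2)$ for $\theta$ near $0$, and $(1,l_1+1),(1,l_2+1)$ for $\theta$ near $1$. Hence
\[[(1,1,0),(l_1,l_2,0)]\quad\text{and}\quad[(1,1,0),(l_1+1,l_2+1,0)]\]
are non-zero multiples of each other, modulo terms of degree one. Multiply on the right by $\Theta_{k_1-1,0}\otimes\Theta_{k_2-1,0}\otimes\Theta_{k_3,l_3}$, and use $\Theta_{1,l}\Theta_{k-1,0}=\Theta_{k,l}+\Theta_{2-k,l}$. We find that if $k_1,k_2>0$, then $[\bk,\bl]$ and $[\bk,\bl+(1,1,0)]$ are non-zero multiples of each other, modulo terms of lower degree. The same holds for the other two pairs of indices.

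The vectors $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ generate the lattice of vectors with even sum. By induction on the degree, $K(P\times S^1)$ is therefore spanned by the $[\bk,\bl]$ of three types:
\begin{enumerate}
\item[(i)] $\bk=0$ and $\bl=(l,0,0)$ with $l\ge0$;
\item[(ii)] $\bk\ne0$ has a zero entry, and $\bl$ is zero except for an arbitrary entry $l$ at the first positive entry of $\bk$;
\item[(iii)] all $k_i$ are positive, and $\bl=(0,0,0)$ or $(1,0,0)$.
\end{enumerate}

\emph{Step 2: the map is well defined.} Fill in the three boundary tori so that the fibers bound disks. The result is $\partial(P\times D^2)=\#^2(S^1\times S^2)$, whose skein module is $\kk\emptyset$ by \cite{HP2,P2}. Insert the elements $b_{m_1},b_{m_2},b_{m_3}$ from the proof of Lemma~\ref{solid} in the three solid tori, with $m_i\ge1$.

Choose two arcs that cut $P$ into a disk. Each lies under a sphere that meets two of the cores once. A skein that crosses a sphere in a single Jones--Wenzl idempotent of positive color vanishes. So the fusion identity \cite{Li} at the two spheres shows that the value of $\emptyset\otimes b_{m_1}\otimes b_{m_2}\otimes b_{m_3}$ is zero unless the $m_i$ have a common value $m$. In that case each sphere contributes a band sum and divides by the value of the colored unknot, and a single unknot remains. The value is then $(q-q^{-1})/(q^m-q^{-m})$.

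In the module of the solid torus, $b_m=\delta_m-\delta_{-m}$, where $x\delta_m=q^m\delta_m$ and $y\delta_m=\delta_{m-1}$. Let
\[\phi=\sum_a\phi_a(x_1,x_2,x_3)\,y_1^{a_1}y_2^{a_2}y_3^{a_3}\in(\TT^s)^{\otimes3}.\]
Fix $a$. For all large $m$, the value of $\emptyset\phi\otimes b_{m+a_1}\otimes b_{m+a_2}\otimes b_{m+a_3}$ is
\[(q-q^{-1})\sum_k\frac{\phi_{a+k\mathbf1}(q^{m-k},q^{m-k},q^{m-k})}{q^{m-k}-q^{k-m}}.\]
The sum is the coefficient of $\xi_a$ in $\omega\phi$, evaluated at $x=q^m$. A rational function with infinitely many zeros vanishes. So $\emptyset\phi=0$ implies $\omega\phi=0$.

\emph{Step 3: injectivity.} The image of $[\bk,\bl]$ is
\begin{equation}\label{img}
\omega\,\Theta_{\bk,\bl}=\sum_{\varsigma\in\{\pm1\}^3}t^{-1}x^{\varsigma_1l_1+\varsigma_2l_2+\varsigma_3l_3}\,\xi_{(\varsigma_1k_1,\varsigma_2k_2,\varsigma_3k_3)}.
\end{equation}
Consider a linear relation among the images of the spanning set. Let $a$ have positive entries. The coefficient of $\xi_a$ in \eqref{img} has a pole at $x=\ep$ only if $\bk=a$. Its residue is then $\ep^{l_1+l_2+l_3}$ times a non-zero constant that does not depend on $\bl$. Taking residues at both $\ep=1$ and $\ep=-1$ shows that no element of type (iii) occurs in the relation.

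Call $\max a_i-\min a_i$ the \emph{spread} of $a$. It is constant on lines. For $\bk$ of type (ii), let $a(\bk)$ be $\bk$ with the sign of its second positive entry changed, if it has one. The points $\pm a(\bk)$ are exactly the non-zero triples with median zero, so they represent each line other than $\BZ\mathbf1$ once. The spread of $a(\bk)$ is $|\bk|$, and \eqref{img} is a non-zero multiple of
\[t^{-1}x^l\xi_{a(\bk)}+t^{-1}x^{-l}\xi_{-a(\bk)},\]
plus terms of smaller spread. Looking at a largest $|\bk|$ shows that no element of type (ii) occurs. The images of the elements of type (i) are non-zero multiples of $t^{-1}(x^l+x^{-l})\xi_0$, and these are independent.

\emph{Step 4: the image.} For $\bk$ of type (i) or (ii), subtract \eqref{img} for $l-1$ from \eqref{img} for $l+1$. The difference lies in $\GG_\OO$. It is a non-zero multiple of $x^l\xi_{a(\bk)}-x^{-l}\xi_{-a(\bk)}$, plus terms of smaller spread, where $a(0)=0$. These leading terms span $\GG_\OO$. By induction on the spread, the image contains $\GG_\OO$.
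\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
Every module satisfies $N=\HH\pi\otimes_{\TT^s}N^-$. So tensoring the inclusions $\GG_\OO\subset K(P\times S^1)\subset\GG_\RR$ with $N^-\otimes_\kk N'^-\otimes_\kk N''^-$ gives natural maps
\[\langle N\otimes N',N''\rangle\to\langle N\star N',N''\rangle\to\langle\RR\otimes N\otimes N',N''\rangle .\]
Take $N''=\HH$, and note that $\langle N,\HH\rangle=N$. We obtain $i$ and $j$, which are module maps by naturality in $N''$. We have $j(f\star f')=t^{-1}f\otimes f'$, and $j$ is injective if $N$ and $N'$ are projective. Since $\emptyset$ generates $K(P\times S^1)$, the elements $f\star f'$ generate $N\star N'$.

For odd $f,f'$ and even $g,g'$, we claim that
\begin{equation}\label{rels}
t(f\star f')=ff',\qquad (tg)\star f'=gf',\qquad f\star(tg')=fg',
\end{equation}
and that $f\star f'$ is bilinear over $\kk[x+x^{-1}]$. These identities hold after applying $j$, so they hold for free modules. They follow in general by naturality.

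Part (b) and the first half of (a) are immediate from \eqref{rels}. If $t$ is bijective on $N$, then $N^-=tN^+$. Moreover $N$ is then an $\RR$-module, so $ji$ is bijective. This proves (a).

For (c), let $U_\ep=V_\ep^-(N)\otimes_\kk V_\ep^-(N')$. By \eqref{rels} and bilinearity, the class of $f\star f'$ in the cokernel of $i$ is odd, is killed by $t$, and depends only on the image of $f\otimes f'$ in $U_1\oplus U_{-1}$. So the cokernel is a quotient of the formal direct sum of the spaces $y^mU_\ep$, $m\in\BZ$. Now $N\otimes N'$ is torsion free, so $ji$ is injective. Also, $j$ maps this direct sum injectively to $(\RR\otimes N\otimes N')/(N\otimes N')$. Indeed, different summands have their poles at different points, and on $U_\ep$ the map is division by $t$. Hence $j$ is injective, with the stated image.

The free module $\HH$ has the $\OO$-basis $(1\pm s)y^m$. So (d) holds for free modules by \eqref{local}. Both sides of (d) are right exact in each variable, so it holds in general.
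\end{proof}

\section{The M\"obius band and the proof of Proposition \ref{surf}}\label{s6}

\subsection*{One crosscap}
Let $F$ be the M\"obius band and let $C=\wK(Y_F)$. The manifold $Y_F$ is the twisted $I$-bundle over the Klein bottle. It also fibers over the disk with invariants $(2,1)$ and $(2,-1)$. The two fibrations exchange the slopes of the fiber and the section, and each exceptional fiber of the second projects to the core of $F$. So $C=S_{1/2}\star S_{-1/2}$ as a vector space. If $x',y',t'$ are the operators belonging to the second fibration, those belonging to the first are $x=y'$ and $y=x'^{-1}$.

The submodule $E_0=S_{1/2}\otimes S_{-1/2}$ has the basis $z^u$, where $u\in L_0=(\frac12\BZ)^2/\BZ(1,-1)$. The element $\gamma=(\frac12,-\frac12)$ has order two, and
\begin{equation}\label{E0}
xz^u=q^{\ell(u)}z^{u+\gamma},\qquad y^{-1}z^u=z^{u+(1,0)},\qquad sz^u=z^{-u}.
\end{equation}
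The element $d_1=z^\gamma$ is even and is killed by $t$. It generates the span of the $z^u$ with $\ell(u)\in\BZ$, which is a copy of $\Delta$. The element $z^{(-1/2,0)}$ is fixed by $\sigma$ and killed by $x^2-q^{-1}$. It generates the span of the other $z^u$, which is a copy of $D$. Thus $E_0=\Delta\oplus D$.

Over $\kk[x'+x'^{-1}]$, the odd part of $S_{\pm1/2}$ is generated by $z^{1/2}-z^{-1/2}$ and $t'z^0$. Up to scalars, these are the empty link and the core. By Theorem~\ref{star}(c), $C$ is generated by $E_0$ and the empty link, which is a multiple of
\[o_1=-t'^{-1}(z^{1/2}-z^{-1/2})\otimes(z^{1/2}-z^{-1/2})=\frac{1-x'}{1+x'}\,d_1 .\]
This element is odd and does not lie in $E_0$. The involution $\sigma=x'^{-1}s$ fixes $o_1+d_1=2(1+x')^{-1}d_1$, and $(y+1)o_1=(y-1)d_1$. So $C/E_0$ is a non-zero quotient of the simple module $B$, hence is isomorphic to $B$. It follows that $\OO o_1\oplus\Delta$ is a submodule of $C$ complementary to $D$.

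This submodule is generated by $o_1$, because $(y-1)d_1$ has a non-zero component in each simple summand of $\Delta$. So it has degree zero. An exceptional fiber is a multiple of $z^{(0,1/2)}-z^{(0,-1/2)}$, which generates $D$ for the same reason. So $D$ has non-zero degree, and $C_1=\OO o_1\oplus\Delta$. This proves the proposition for $r=1$. We also see that $d_1$ has non-zero image in $V^+_\ep(C_1)$ for both $\ep$.

\subsection*{Several crosscaps}
If $F$ is non-orientable, then $\wK(Y_F)$ is the $\star$-product of $r$ copies of $C=C_1\oplus D$. In particular $C_{r+1}=C_r\star C_1$. We argue by induction on $r$, adding two statements to the hypothesis: $d_r$ has non-zero image in $V_\ep^+(C_r)$ for both $\ep$, and $o_r\in tC_r$ if $r$ is even. Put
\[d_{r+1}=d_rd_1,\qquad o_{r+1}=o_ro_1 .\]

By right exactness, $C_{r+1}$ maps onto $B_r\star B=B_{r+1}$. The kernel is the sum of the images of $\Delta\star C_1$ and $C_r\star\Delta$. Since $\Delta^-=t\Delta^+$, Theorem~\ref{star}(a) shows that the second image is generated by the products $gd_1$ with $g\in C_r$. Such a product vanishes if $g\in tC_r$, and by (b) it vanishes if $g$ is odd. We have $V^+_\ep(B_r)=0$, so $C_r=tC_r+C_r^-+\OO d_r$. The second image is therefore generated by $d_{r+1}$. By the same argument, so is the first.

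The element $d_{r+1}$ is even and is killed by $t$, so it generates a quotient of $\Delta$. By (d), its image in $V_\ep^+(C_{r+1})$ is non-zero for both $\ep$. Hence neither simple summand of $\Delta$ is killed, and we have the exact sequence for $r+1$.

Clearly $o_{r+1}$ lifts the generator of $B^{\otimes(r+1)}$ and has the required parity. If $r$ is odd, then $o_{r+1}\in tC_{r+1}$ by (b). Next, $d_ro_1=0$ by (b). Also $o_rd_1=0$, by (b) if $r$ is odd, and because $o_r\in tC_r$ if $r$ is even. Therefore
\[o_{r+1}+d_{r+1}=(o_r+d_r)(o_1+d_1),\]
which is fixed by $\sigma$.

Finally, $t$ is bijective on $D$. So (a) gives $D\star D=D\otimes D\cong D$ and
\[C_r\star D=C_r\otimes D=B_r\otimes D=D(r)\cong D,\]
and likewise $D\star C_1\cong D$. Hence every summand of non-zero degree is isomorphic to $D$.

\subsection*{Handles}
Let $F$ be a one-holed torus and $F'$ a one-holed Klein bottle. Both $Y_F$ and $Y_{F'}$ are obtained from $P\times S^1$ by identifying the first two boundary tori. The two gluing maps differ by $-\mathrm{Id}$, which acts trivially on $K(T\times I)$. By Theorem~\ref{glue}, the links that meet the gluing torus an even number of times span isomorphic submodules of $K(Y_F)$ and $K(Y_{F'})$.

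In each case this submodule is the sum of two graded pieces, of degrees $0$ and $[c_1]$, where $c_1$ is the curve under the gluing torus. The isomorphism respects this decomposition. So the degree zero summand of $\wK(Y_F)$ is the module $C_2$ found above, and the summand of degree $[c_1]$ is $D$. The diffeomorphisms of $F$ that fix the boundary permute the three non-zero classes of $H_1(F;\BZ/2)$ transitively. So the other two summands are also copies of $D$.

Thus $\wK(Y_F)\cong\wK(Y_{F'})$, by an isomorphism that matches the graded summands and preserves degree zero. For orientable $F$ of genus $g$, the module $\wK(Y_F)$ is a $\star$-product of $g$ modules of this kind. We may therefore replace each handle by two crosscaps, and the proposition follows from the non-orientable case. \qed

\section{Proof of Theorem \ref{sol}}\label{s7}

Each of the slopes $c,h$ is the fiber of a Seifert fibration of the first piece, and similarly for $c',h'$. Since $M$ is not Seifert, the four intersection numbers in the theorem are non-zero. Put $\eta'=1$ if $c\cdot c'$ is even, and $\eta'=0$ otherwise.

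We have $K(M)=\langle C,C'\rangle$, where $C'$ is $C$ twisted by an element of $\SL_2(\BZ)$. By \S\ref{s6}, $C$ is an extension of $B$ by $E_0=\Delta\oplus D$, and $C'$ is an extension of the twist $B'$ by the twist $E'_0$. By \eqref{E0}, $X^\mu$ sends $z^u\in E_0$ to a power of $v$ times $z^{u+\bar\mu}$, for a homomorphism $\mu\mapsto\bar\mu$ from $H_1(T)$ to $L_0\cong\BZ\oplus\BZ/2$. Here $\bar h$ has order two, and $\bar c$ is twice a generator of the summand $\BZ$. The same holds for $E_0'$, with a group $L_0'$.

Over $\TT$, each of $\Delta,D,B$ has the form $\TT/\TT(X^\mu-\zeta)$, with $\mu\in\{2h,c\}$ and $\zeta\in\kk^*$. Such an $X^\mu$ shifts the monomial bases of $E_0'$ and $B'$ by elements of infinite order. So $X^\mu-\zeta$ is injective on them. Hence $\Tor_1$ vanishes for all these pairs, over $\TT$ and therefore over $\HH$. Thus $\dim K(M)$ is the sum of the dimensions of $\langle E_0,E_0'\rangle$, $\langle B,E_0'\rangle$, $\langle E_0,B'\rangle$ and $\langle B,B'\rangle$.

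The map $H_1(T)\to L_0\oplus L_0'$ is injective, and its cokernel $J$ has order $16|h\cdot h'|$. So $E_0^\tau\otimes_\TT E_0'$ has a basis indexed by $J$. On this basis $s$ acts by $u\mapsto-u$, up to powers of $v$. At a fixed point the power has square one, so it equals one. The kernel of $H_1(T;\BZ/2)\to L_0/2L_0$ is spanned by $c$. Hence the number of fixed points is $|J/2J|=4+4\eta'$, and
\[\dim\langle E_0,E_0'\rangle=8|h\cdot h'|+2+2\eta'.\]

Next, $\langle B,E_0'\rangle=H_0(E_0'(1))$. The group $L_0'/\langle\bar c\rangle$ has order $4|c\cdot h'|$. In $L_0'$, the equations $2u=0$ and $2u=\bar c$ have $2$ and $2\eta'$ solutions. The count in the proof of Lemma~\ref{LE}, and the symmetry between the two pieces, give
\[\dim\langle B,E_0'\rangle=2|c\cdot h'|-1+\eta',\qquad \dim\langle E_0,B'\rangle=2|h\cdot c'|-1+\eta'.\]

Lastly, choose a character $\psi:H_1(T)\to\{\pm1\}$ with $\psi(c)=\psi(c')=-1$. The automorphism $X^\mu\mapsto\psi(\mu)X^\mu$, $s\mapsto-s$ commutes with $\tau$. It turns $B$ and $B'$ into the modules of the solid tori with meridians $c$ and $c'$. So $\langle B,B'\rangle$ is isomorphic to the skein module of a lens space of order $|c\cdot c'|$, and has dimension $\lfloor|c\cdot c'|/2\rfloor+1$ by Theorem~\ref{main}. Adding the four dimensions proves the theorem. \qed

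\section{Further comments}\label{s8}

\subsection{Comparison with earlier computations}
Corollary~\ref{bundles} gives $\lfloor|e|/2\rfloor+1$ for lens spaces. For the quaternionic manifold, which is the bundle over $\mathbb{RP}^2$ with $e=2$, it gives $5$. For bundles over the torus it gives $9+k$ if $e=2k$ and $6+k$ if $e=2k+1$, where $k\geq0$. For the torus bundles with monodromy of order $2,3,4,6$, Theorem~\ref{main} gives $9,4,6,4$. These values agree with \cite{HP1,GH,Ki}.

When $r=0$, $n=3$ and $e\ne0$, we have $H_1(M)=L/\langle\gamma\rangle$, and \eqref{chi} becomes
\[\dim K(M)=\frac{|H_1(M;\BZ)|+|H_1(M;\BZ/2)|}2+\prod_i\Big(\Big\lceil\frac{\alpha_i}2\Big\rceil-1\Big)+\prod_i\Big\lfloor\frac{\alpha_i}2\Big\rfloor .\]
So the formula of \cite{DKS} holds without their hypothesis on the homology or the multiplicities.

As further examples, the Hantzsche--Wendt manifold has dimension $9$, and the homology sphere $\Sigma(2,3,5,7)$ has dimension $54$. The proof also refines the total: by Lemma~\ref{LD}, the links that project to a given non-zero class in $H_1(\Sigma;\BZ/2)$ span a subspace of dimension $\alpha+\eta$.

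\subsection{On the term $\kappa$}
When $e=0$ and $r$ is odd, $\kappa$ is the nullity of an explicit integer matrix, and we have no closed expression for it. It vanishes if all $\alpha_i$ are odd, since \eqref{kappa} then makes $f$ change sign under a translation of odd order. It vanishes if $n\le3$, since then each class of $\sim$ is $\{\pm u\}$.

It does not always vanish. Take $n=14$, with seven of the $\beta_i/\alpha_i$ equal to $1/4$ and seven equal to $-1/4$. Counting free orbits of the group of order eight generated by $u\mapsto-u$ and $u\mapsto\gamma-u$ shows that the first two conditions of \eqref{kappa} have at least $(4^{13}-2^{14})/8$ independent solutions. The third imposes at most $p_0(1)+p_0(-1)=3^{14}+2^{14}$ equations, which is fewer.

\subsection{Other manifolds and other groups}
Theorems~\ref{glue} and \ref{star} apply to any manifold assembled from solid tori and copies of $P\times S^1$ along separating tori. We have not extracted a dimension formula for general graph manifolds, and our method says nothing about torsion over $\BZ[A^{\pm1}]$. For gauge groups of higher rank, Pei \cite{Pe} has predicted the dimensions for $\Sigma_g\times S^1$. An analogue of Proposition~\ref{pants} for $\SL_N$ would be a natural first step toward testing those predictions.

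\begin{thebibliography}{GJV}

\bibitem[AF]{AF} J. R. Aranda, N. Ferguson, \emph{Generating sets for the Kauffman skein module of a family of Seifert fibered spaces}, New York J. Math. 28 (2022), 44--68.

\bibitem[B]{B} G. Belletti, \emph{Dimension bounds on skein modules}, arXiv:2611.40393.

\bibitem[BD]{BD} G. Belletti, R. Detcherry, \emph{An effective proof of finiteness for Kauffman bracket skein modules}, preprint (2025).

\bibitem[C]{C} A. Carrega, \emph{Nine generators of the skein space of the 3-torus}, Algebr. Geom. Topol. 17 (2017), 3449--3460.

\bibitem[DKS]{DKS} R. Detcherry, E. Kalfagianni, A. S. Sikora, \emph{Skein modules and character varieties of Seifert manifolds}, arXiv:2405.18557.

\bibitem[DW]{DW} R. Detcherry, M. Wolff, \emph{A basis for the Kauffman skein module of the product of a surface and a circle}, Algebr. Geom. Topol. 21 (2021), 2959--2993.

\bibitem[FG]{FG} C. Frohman, R. Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. 352 (2000), 4877--4888.

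\bibitem[G]{G} P. M. Gilmer, \emph{On the Kauffman bracket skein module of the 3-torus}, Indiana Univ. Math. J. 67 (2018), 993--998.

\bibitem[GH]{GH} P. M. Gilmer, J. M. Harris, \emph{On the Kauffman bracket skein module of the quaternionic manifold}, J. Knot Theory Ramifications 16 (2007), 103--125.

\bibitem[GM]{GM} P. M. Gilmer, G. Masbaum, \emph{On the skein module of the product of a surface and a circle}, Proc. Amer. Math. Soc. 147 (2019), 4091--4106.

\bibitem[GJS]{GJS} S. Gunningham, D. Jordan, P. Safronov, \emph{The finiteness conjecture for skein modules}, Invent. Math. 232 (2023), 301--363.

\bibitem[GJV]{GJV} S. Gunningham, D. Jordan, M. Vazirani, \emph{Skeins on tori}, arXiv:2409.05613.

\bibitem[HP1]{HP1} J. Hoste, J. H. Przytycki, \emph{The $(2,\infty)$-skein module of lens spaces; a generalization of the Jones polynomial}, J. Knot Theory Ramifications 2 (1993), 321--333.

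\bibitem[HP2]{HP2} J. Hoste, J. H. Przytycki, \emph{The Kauffman bracket skein module of $S^1\times S^2$}, Math. Z. 220 (1995), 65--73.

\bibitem[JR]{JR} D. Jordan, I. Romaidis, \emph{Finiteness and holonomicity of skein modules}, preprint (2025).

\bibitem[Ki]{Ki} P. Kinnear, \emph{Skein module dimensions of mapping tori of the 2-torus}, arXiv:2304.07332.

\bibitem[LSW]{LSW} M. Liang, S. Shi, X. Wang, \emph{Kauffman bracket skein module of two families of Seifert manifolds}, arXiv:2409.09438.

\bibitem[Li]{Li} W. B. R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem[Mr]{Mr} M. Mroczkowski, \emph{Kauffman bracket skein module of a family of prism manifolds}, J. Knot Theory Ramifications 20 (2011), 159--170.

\bibitem[MD]{MD} M. Mroczkowski, M. K. Dabkowski, \emph{KBSM of the product of a disk with two holes and $S^1$}, Topology Appl. 156 (2009), 1831--1849.

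\bibitem[Pe]{Pe} D. Pei, \emph{Gauge theory and skein modules}, arXiv:2601.16213.

\bibitem[P1]{P1} J. H. Przytycki, \emph{Skein modules of 3-manifolds}, Bull. Polish Acad. Sci. Math. 39 (1991), 91--100.

\bibitem[P2]{P2} J. H. Przytycki, \emph{Kauffman bracket skein module of a connected sum of 3-manifolds}, Manuscripta Math. 101 (2000), 199--207.

\bibitem[Sc]{Sc} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem[T]{T} V. G. Turaev, \emph{The Conway and Kauffman modules of a solid torus}, Zap. Nauchn. Sem. LOMI 167 (1988), 79--89.

\bibitem[W]{W} K. Walker, \emph{TQFTs}, notes (2006).

\end{thebibliography}

\end{document}
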